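\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notations}
\newtheorem{chal}[thm]{Challenge}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fJ}{{\mathfrak J}}
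\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fS}{{\mathfrak S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Infinitesimal polylogarithms]{Infinitesimal polylogarithms over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cathelineau attached to a field $F$ of characteristic $0$ an infinitesimal version
$$\beta_n\to(\beta_{n-1}\otimes F^\times)\oplus(F\otimes B_{n-1})\to\ldots\to F\otimes\wedge^{n-1}F^\times$$
of the polylogarithmic complex, and conjectured that it resolves the absolute K\"ahler forms $\Omega^{n-1}_F$. We prove this in every weight when $F$ is a number field and the $B_m$ are Zagier's groups. For arbitrary $F$ and Goncharov's groups we prove it in weight $3$.

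As a consequence, any product of $m$ Fermat quotients is, for all large primes, a fixed linear combination of values of the finite $m$-logarithm.
\end{abstract}
\subjclass[2020]{Primary 11G55, 19F27; Secondary 11P55}
\maketitle

\section{Introduction}

This note concerns the relations that remain among polylogarithms once they have been differentiated. Two congruences show what is at stake. For a prime $p$, put $q_p(a)=(a^{p-1}-1)/p$ and $\li_m(x)=\sum_{0<j<p}x^j/j^m$. Granville \cite{Gr} and Dilcher--Skula \cite{DS} proved that, modulo $p>3$,
\begin{equation}\label{1.1}
q_p(2)^2\equiv-\li_2(2),\qquad q_p(2)^3\equiv-3\li_3(2)+\tfrac74\li_3(-1).
\end{equation}
(The fourth power is studied in \cite{AS}.) The polynomial $\li_m$ is the reduction of the derivative of a $p$-adic $(m+1)$-logarithm (\cite{Be}, \cite{EG}). So \eqref{1.1} writes certain products of logarithms as combinations of derivatives of polylogarithms. Can every product be written in this way?

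The algebraic setting for the question is due to Cathelineau \cite{C2}. Let $F$ be a field of characteristic $0$, and let $B_m$ be the higher Bloch groups of $F$, whose generators $\{x\}_m$ stand for values of the $m$-logarithm. He defined $F$-vector spaces $\beta_n$, whose generators stand for values of the differential of the $n$-logarithm, and a complex
\begin{multline}\label{1.2}
\sC(n):\quad \beta_n\to(\beta_{n-1}\otimes F^\times)\oplus(F\otimes B_{n-1})\to\ldots\\
\to(\beta_2\otimes\wedge^{n-2}F^\times)\oplus(F\otimes B_2\otimes\wedge^{n-3}F^\times)\to F\otimes\wedge^{n-1}F^\times .
\end{multline}
The cokernel of the last arrow is the space $\Omega^{n-1}_F$ of absolute K\"ahler forms. Cathelineau's conjecture is that there is no other cohomology. It is the infinitesimal counterpart of Goncharov's conjecture \cite{G1} on polylogarithmic complexes.

There are two standard definitions of $B_m$. Goncharov's applies to any field, and imposes the relations obtained by specializing functional equations. Zagier's \cite{Z} applies to number fields, and imposes the relations detected by the single-valued polylogarithms. For number fields the two are expected to agree. Our main result uses the second.

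\begin{thm}\label{thmA}
Let $F$ be a number field and let the $B_m$ be Zagier's groups. Then $\sC(n)$ is exact for every $n\ge3$.
\end{thm}

Since $\Omega^1_F=0$ for a number field, this is what the conjecture predicts. For general fields we have less.

\begin{thm}\label{thmB}
Let $F$ be any field of characteristic $0$ and let the $B_m$ be Goncharov's groups. Then $\sC(n)$ is exact at its next to last term for every $n\ge3$. In particular $\sC(3)$ is a resolution of $\Omega^2_F$.
\end{thm}

The full conjecture, with Goncharov's groups and $n\ge4$, is not proved here. We explain at the end why it calls for new functional equations. Zagier's groups do suffice to answer the question raised by \eqref{1.1}.

\begin{cor}\label{corC}
Let $m\ge2$ and $a_1,\dotsc,a_m\in\Q^\times$. There are finitely many $c_i,x_i\in\Q$ such that, for all sufficiently large primes $p$,
$$q_p(a_1)\cdots q_p(a_m)\equiv\sum_i c_i\li_m(x_i)\pmod p.$$
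\end{cor}

To our knowledge, what had been established about the conjecture is the case of weight $2$ and the identification of the last cokernel (\cite{C1}, \cite{C2}, \cite[Lemma 4.1]{BE}). Functional equations in $\beta_n$ are studied in \cite{C2} and \cite{EG}, the link with euclidean scissors congruence in \cite{G2}, and the additive polylogarithms of the dual numbers in \cite{U}. On the classical side, Theorem \ref{thmB} is parallel to Bolbachan's theorem \cite{Bol} on the next to last cohomology of Goncharov's complex. Over number fields, Kupers, Rudenko and Sierra \cite{KRS} have shown that \emph{multiple} polylogarithms span the framed mixed Tate motives.

The proof of Theorem \ref{thmA} goes as follows. A relation $\sum c_i\{x_i\}_m=0$ determines a polynomial of degree $m$ in formal logarithms,
\begin{equation}\label{1.3}
\sum c_i\log^{m-1}(x_i)\Big(\log(1-x_i)+\frac{x_i}{1-x_i}\log(x_i)\Big).
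\end{equation}
A Koszul complex reduces the theorem to the statement that these polynomials span (section 2). If they did not, the function $x/(1-x)$ would satisfy a linear relation with polylogarithms, whose coefficients are polynomials in the valuations of $x$ and $1-x$. We test such a relation on solutions of
\begin{equation}\label{1.4}
A\,a_1\cdots a_k+B\,b_1\cdots b_k=C\,c_1\cdots c_k .
\end{equation}
A polynomial of degree $m$ in valuations is a sum of functions of $m$ of the factors. For large $k$, any $2m$ factors of a random solution are nearly independent (section 3). It follows that such a polynomial cannot see where $x$ lies in $F\otimes\R$, except through $\log|x|$ and $\log|1-x|$ (section 4). What is left is an identity of analytic functions, and the pole at $x=1$ rules it out (section 5).

The use of numbers with small prime factors to produce polylogarithm relations goes back to Zagier \cite{Z}, who appealed to \cite{EST}. The circle method for $a+b=c$ in such numbers is developed in \cite{BS}, \cite{LS} and \cite{H}. We need a version on average over a number field, which we prove directly.

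\section{The infinitesimal complex}

In this section $F$ is any field of characteristic $0$.

\begin{nota}
Put $F^\circ=F\setminus\{0,1\}$ and $V=F^\times\otimes\Q$. We write $V$ additively, and $\ell(x)$ is the class of $x$. Put $U=F\otimes V$, and for $x\in F^\circ$
$$e(x)=\ell(1-x)+\frac{x}{1-x}\,\ell(x)\in U.$$
Note that $e(1/x)=e(x)$. Tensor operations on $F$-vector spaces are over $F$, and all others are over $\Q$.
\end{nota}

\begin{defn}\label{bloch}
A \emph{system of Bloch groups} is a sequence of quotients $B_m=\Q[F^\circ]/R_m$, $m\ge2$, with $R_m\subset\ker\delta_m$. Here $\{x\}_m$ is the class of $[x]$, and
$$\delta_2[x]=\ell(1-x)\wedge\ell(x),\qquad \delta_m[x]=\{x\}_{m-1}\otimes\ell(x)\quad(m\ge3).$$
\end{defn}

Such a system gives complexes, which we place in degrees $0,\dotsc,m-1$:
$$\Gamma(m):\quad B_m\to B_{m-1}\otimes V\to\ldots\to B_2\otimes\wedge^{m-2}V\to\wedge^mV.$$
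Goncharov's groups \cite{G1}, tensored with $\Q$, form a system. Zagier's are recalled in section 5.

Let $\beta_2\subset U$ be the $F$-span of the $e(x)$. We use the presentation of K\"ahler differentials in \cite{C1} and \cite[Lemma 4.1]{BE}: the map $a\otimes b\mapsto a\,d\log b$ gives an exact sequence
\begin{equation}\label{2.1}
0\to\beta_2\to U\to\Omega^1_F\to0.
\end{equation}

\begin{defn}
Put $\langle x\rangle_2=e(x)$. For $n\ge3$, let $\beta_n$ be the quotient of $F[F^\circ]$ by the kernel of
$$[x]\mapsto\big(\langle x\rangle_{n-1}\otimes\ell(x),\ 1\otimes\{x\}_{n-1}\big)\in(\beta_{n-1}\otimes V)\oplus(F\otimes B_{n-1}),$$
and let $\langle x\rangle_n$ be the class of $[x]$. The two components define maps $\partial$ and $\pi$ on $\beta_n$.
\end{defn}

The maps $\partial$ give a complex in degrees $0,\dotsc,n-2$,
$$K(n):\quad\beta_n\to\beta_{n-1}\otimes V\to\ldots\to\beta_2\otimes\wedge^{n-2}V.$$
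The maps $\pi$, together with $b\otimes\omega\mapsto b\wedge\omega$ in degree $n-2$, give a map of complexes $\pi:K(n)\to F\otimes\Gamma(n-1)$. The last square commutes because $e(x)\wedge\ell(x)=\ell(1-x)\wedge\ell(x)$. We define
$$\sC(n)={\rm Cone}(\pi)[-1].$$
This is the complex \eqref{1.2}, placed in degrees $0,\dotsc,n-1$. Up to signs, Cathelineau's generators are our $(1-x)\langle x\rangle_n$.

Following \eqref{1.3}, define
$$\Pi_m:F\otimes R_m\to\Sym^mU,\qquad\sum c_i[x_i]\mapsto\sum c_i\,e(x_i)\,\ell(x_i)^{m-1}.$$

\begin{prop}\label{koszul}
The image of $\Pi_m$ is contained in $\Sym^m\beta_2$. For $n\ge3$ one has $H^0(\sC(n))=0$ and $H^{n-1}(\sC(n))=\Omega^{n-1}_F$. Moreover:
\begin{itemize}
\item[(i)] $\sC(3),\dotsc,\sC(n)$ are all resolutions if and only if $\Pi_m$ maps onto $\Sym^m\beta_2$ for $2\le m\le n-1$.
\item[(ii)] If $\Pi_2$ maps onto $\Sym^2\beta_2$, then $H^{n-2}(\sC(n))=0$.
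\end{itemize}
\end{prop}

\begin{proof}
The map $\pi$ is onto in degrees $<n-2$. By \eqref{2.1}, its cokernel in degree $n-2$ is $\Omega^{n-1}_F$. Hence $H^{n-1}(\sC(n))=\Omega^{n-1}_F$, and $H^i(\sC(n))=H^i(\ker\pi)$ for $i\le n-2$. For $j\ge3$, let $S_j$ be the kernel of $\pi$ on $\beta_j$. It is the image of $F\otimes R_{j-1}$. The complex $\ker\pi$ is
\begin{equation}\label{2.2}
S_n\to S_{n-1}\otimes V\to\ldots\to S_3\otimes\wedge^{n-3}V\to Z,
\end{equation}
where $Z=\ker(\beta_2\otimes\wedge^{n-2}U\to\wedge^{n-1}U)$.

By the definition of $\beta_j$, the map $\partial$ is injective on $S_j$. For $j\ge4$ it sends $S_j$ to $S_{j-1}\otimes V$. Iterating, we see that
$$\langle x\rangle_j\mapsto e(x)\otimes\ell(x)^{\otimes(j-2)}$$
embeds $S_j$ in $U^{\otimes(j-1)}$. A tensor in the image is symmetric in its last $j-2$ factors. It is also symmetric in the first two, since $S_3$ maps to zero in $\wedge^2U$. So it is symmetric. Its first factor lies in $\beta_2$, hence so do all the others. Identifying symmetric tensors with symmetric powers, we get $S_j={\rm im}\,\Pi_{j-1}\subset\Sym^{j-1}\beta_2$.

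In this way \eqref{2.2} becomes a subcomplex of
\begin{equation}\label{2.3}
\Sym^{n-1}\beta_2\to\Sym^{n-2}\beta_2\otimes U\to\ldots\to\Sym^2\beta_2\otimes\wedge^{n-3}U\to Z.
\end{equation}
This is a truncation of the Koszul resolution of $\wedge^{n-1}(U/\beta_2)$, and it is acyclic. We obtain (ii) and the ``if'' in (i). If $S_j=\Sym^{j-1}\beta_2$ for $j<n$, then $H^1$ of \eqref{2.2} is $\Sym^{n-1}\beta_2/S_n$. The ``only if'' follows by induction.
\end{proof}

\begin{lem}\label{pentagon}
For Goncharov's groups, $\Pi_2$ maps onto $\Sym^2\beta_2$.
\end{lem}

\begin{proof}
We must show that $e(x)e(y)$ is in the image for $x,y\in F^\circ$. One has $[x]+[1-x]\in R_2$ and
$$\Pi_2([x]+[1-x])=\frac{1-x}{x}\,e(x)^2.$$
So the image contains every $e(x)^2$, and we may assume $xy\ne1$. Put
$$(x_1,\dotsc,x_5)=\Big(x,\ 1-xy,\ y,\ \frac{1-y}{1-xy},\ \frac{1-x}{1-xy}\Big).$$
Then $1-x_i=x_{i-1}x_{i+1}$ for $i\in\Z/5$, and $\sum[x_i]\in R_2$ is the five-term relation. In $F[T_1,\dotsc,T_5]$ consider
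$$E_i=T_{i-1}+T_{i+1}+\frac{x_i}{1-x_i}T_i,\qquad Q=\sum_iT_iE_i.$$
The $E_i$ span a space $E$ of dimension $\le3$. Indeed, when $x,y$ are indeterminates, the vectors $(\partial_x\log x_i)_i$ and $(\partial_y\log x_i)_i$ are independent common zeros, so the $4\times4$ minors vanish identically. Since $\partial Q/\partial T_i=2E_i$, we have $Q\in\Sym^2E$.

The monomial $T_{i-1}T_{i+1}$ occurs in $E_i^2$, in no other $E_j^2$, and not in $Q$. Therefore $E_1^2,\dotsc,E_5^2,Q$ are independent, and they span $\Sym^2E$. Write $E_1E_3$ in terms of them and substitute $T_i=\ell(x_i)$. Then $E_i$ becomes $e(x_i)$ and $Q$ becomes $\Pi_2(\sum[x_i])$.
\end{proof}

Theorem \ref{thmB} follows from Proposition \ref{koszul} and Lemma \ref{pentagon}.

\section{A ternary equation in products}

From now on $F$ is a number field of degree $d$, with ring of integers $\sO$.

\begin{nota}\label{nota3}
Give $F_\infty=F\otimes\R$ a norm $|\cdot|$, and put $\psi(\theta)=\exp(2\pi i\Tr\theta)$. Let $\sO^\vee$ be the lattice dual to $\sO$, and $\T=F_\infty/\sO^\vee$. We normalize $d\theta$ so that $\T$ has volume $1$.

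Fix $r\ge1$ and put $k=14rd^2$. Fix a closed parallelepiped $\fB\subset F_\infty^\times$ with $1$ in its interior, and let $\fB^{(j)}$ be the set of products of $j$ points of $\fB$. For $W=w!$ and a large real number $Y$, put
$$X_0=\{z\in\sO\cap Y\fB:\ z\text{ is prime to }W\},\qquad X=X_0^{3k}.$$
The coordinates on $X$ are $a_i,b_i,c_i$ for $1\le i\le k$, and $a=\prod a_i$, $b=\prod b_i$, $c=\prod c_i$. We give $X$ the uniform probability measure. If $\mu$ is a function on $X$ and $I$ is a set of coordinates, $\mu_I$ is the average of $\mu$ over the coordinates outside $I$.
\end{nota}

Let $v_1,v_2,v_3$ be independent, each a product of $k-r$ independent uniform points of $\fB$. Put $J(\theta)=\E\,\psi(\theta v_1)$. Since $v_1$ has a bounded density, $J\in L^2$, and of course $|J|\le1$. For $\lambda,\lambda'\in F_\infty^\times$ and $t\in(\fB^{(r)})^3$ set
\begin{equation}\label{3.1}
\fJ(\lambda,\lambda';t)=\int_{F_\infty}J(\lambda t_1\theta)J(\lambda't_2\theta)J(-t_3\theta)\,d\theta.
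\end{equation}
By Cauchy--Schwarz the integral converges absolutely and locally uniformly, so $\fJ$ is continuous. It is the density at $0$ of $\lambda t_1v_1+\lambda't_2v_2-t_3v_3$, for the Lebesgue measure giving $\sO$ covolume $1$.

Unless we say otherwise, implied constants may depend on everything except $Y$, and $\varepsilon>0$ is arbitrary. A principal ideal has $O(1)$ generators in $Y\fB$. So, by the divisor bound for ideals,
\begin{equation}\label{3.2}
\Prob(a_1\cdots a_j=z)\ll Y^{-jd+\varepsilon}\qquad(z\in\sO,\ j\le k).
\end{equation}
Put $u=a_1\cdots a_r$. Distinct points of a nonzero ideal $\fa$ are at distance $\gg(\Nm\fa)^{1/d}$. Hence $\fa$ has $\ll Y^{rd}/\Nm\fa$ nonzero points of size $O(Y^r)$, and
\begin{equation}\label{3.3}
\Prob(u\in\fa)\ll Y^\varepsilon/\Nm\fa.
\end{equation}
Both bounds are uniform in $z$ and $\fa$. Define functions on $\T$ by
$$S(\theta)=\E\,\psi(\theta a_{r+1}\cdots a_k),\qquad\Psi(\theta)=\E_u|S(u\theta)|.$$
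By Parseval and \eqref{3.2},
\begin{equation}\label{3.4}
\int_\T|S|^2\ll Y^{-(k-r)d+\varepsilon}.
\end{equation}
Let $\fM(Q)\subset\T$ be the set of $\rho+\tau$, where $\rho$ is a torsion point of order $\le Q$ and $|\tau|\le QY^{-k}$.

\begin{lem}\label{minor}
{\rm (i)} Let $Q=Y^\kappa$ with $0<\kappa\le k/3$. Then $\Psi\ll Y^\varepsilon Q^{-1/(2d)}$ outside $\fM(Q)$.

{\rm (ii)} $\int_\T\Psi^{5/2}\ll Y^{-kd+\varepsilon}$.
\end{lem}

\begin{proof}
(i) Write $|S(u\theta)|=\epsilon_uS(u\theta)$ with $|\epsilon_u|=1$, and group the $k$ factors into two halves, the first containing $u$. By \eqref{3.2},
$$\Psi(\theta)=\sum_{|y|,|z|\ll Y^{k/2}}\alpha_y\alpha'_z\,\psi(\theta yz),\qquad\alpha_y,\alpha'_z\ll Y^{-kd/2+\varepsilon}.$$
Choose a basis $\omega_1=1,\omega_2,\dotsc,\omega_d$ of $\sO$. The numbers $\theta_i=\Tr(\theta\omega_i)$ identify $\T$ with $(\R/\Z)^d$. Fix all coordinates of $y$ and $z$ except $y_1$ and $z_i$. The remaining sum is a bilinear sum with phase $\theta_iy_1z_i$. Vinogradov's estimate \cite[Lemma 13.8]{IK} then gives
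$$\Psi(\theta)\ll Y^\varepsilon\big(q^{-1}+Y^{-k/2}+qY^{-k}\big)^{1/2}$$
whenever $|\theta_i-h/q|\le q^{-2}$ and $(h,q)=1$.

Let $Q_1$ be a small constant times $Q^{1/d}$. By Dirichlet's theorem we may take $q\le Y^k/Q_1$ and $|\theta_i-h/q|\le Q_1/(qY^k)$. If $q\le Q_1$ for every $i$, then $\theta\in\fM(Q)$. Otherwise we have the stated bound.

(ii) Take $Q=Y^{4rd^2}$. Multiplication by $u$ preserves the measure of $\T$, so $\int\Psi^2\le\int|S|^2$. Outside $\fM(Q)$ we have $\Psi^{1/2}\ll Y^{-rd+\varepsilon}$. By \eqref{3.4}, this region satisfies the required bound. As $\Psi\le1$, it remains to bound the integral of $\Psi^2$ over $\fM(Q)$.

Let $\fq(\rho)\subset\sO$ be the annihilator of $\rho$, and put $\Delta(u,\rho)=\Nm(u\sO+\fq(\rho))$. By \eqref{3.3} and the divisor bound, $\E_u\Delta(u,\rho)\ll Y^\varepsilon$. So Cauchy--Schwarz gives
$$\Psi(\rho+\tau)^2\ll Y^\varepsilon\,\E_u\frac{|S(u\rho+u\tau)|^2}{\Delta(u,\rho)}.$$
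Fix $u$ and $\rho'=u\rho$. The ideal $\fa=u\sO+\fq(\rho)$ divides $u$, so there are $\ll Y^\varepsilon$ choices for it. It determines $\fq(\rho)=\fa\,\fq(\rho')$. Two points $\rho$ with the same $\rho'$ and $\fa$ thus differ by a point killed by $\fa$, and there are $\Nm\fa$ such points. Hence $\sum_{u\rho=\rho'}\Delta(u,\rho)^{-1}\ll Y^\varepsilon$, and
$$\int_{\fM(Q)}\Psi^2\ll Y^\varepsilon\,\E_u\sum_{\rho'}\int_{|\tau|\le QY^{-k}}|S(\rho'+u\tau)|^2\,d\tau.$$
The points $\rho'$ have order $\le Q$, so they are $\gg Q^{-2}$ apart. By the choice of $k$, we have $|u\tau|\ll QY^{r-k}=o(Q^{-2})$. The sum is therefore at most $|\Nm u|^{-1}\int_\T|S|^2\ll Y^{-kd+\varepsilon}$.
\end{proof}

\begin{prop}\label{circle}
Let $A,B,C\in\sO$ be nonzero and pairwise coprime, with $A$ divisible by every prime above $2$. Let $\eta>0$. For every sufficiently large $w$ there is $\Lambda>0$ with the following property. Let $\mu$ be the function on $X$ equal to $\Lambda Y^{kd}$ where $Aa+Bb=Cc$, and to $0$ elsewhere. Let $I$ consist of $r$ factors from each of $a,b,c$, with products $u_1,u_2,u_3$. Then, for large $Y$,
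$$\E\,\big|\mu_I-\fJ(A/C,B/C;t)\big|\le\eta,\qquad t=Y^{-r}(u_1,u_2,u_3).$$
\end{prop}

\begin{proof}
We may assume that $\Nm(ABC)$ divides $W$. One has
\begin{equation}\label{3.5}
\Lambda^{-1}\mu_I=Y^{kd}\int_\T S(Au_1\theta)S(Bu_2\theta)S(-Cu_3\theta)\,d\theta.
\end{equation}
The mean absolute value of the integrand is $\Psi(A\theta)\Psi(B\theta)\Psi(C\theta)$. Put $\delta=1/(2d+4)$. If $\theta\notin\fM(Y^\delta)$ and $Y$ is large, none of $A\theta,B\theta,C\theta$ lies in $\fM(Y^{\delta/2})$. By H\"older's inequality and both parts of Lemma \ref{minor}, such $\theta$ contribute $O(Y^{-\delta/(8d)+\varepsilon})$ to \eqref{3.5} in mean.

Now let $\theta=\rho+Y^{-k}\tau$, where $\rho$ has order $q\le Y^\delta$ and $|\tau|\le Y^\delta$. These arcs are disjoint. Put $s(\rho)=\E\,\psi(\rho z_1\cdots z_{k-r})$, where the $z_i$ are independent and uniform among the elements of the profinite completion $\widehat\sO$ that are units above $W$. Cutting $Y\fB$ into fundamental domains for $qW\sO$ gives
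$$S(Au_1\theta)=s(Au_1\rho)J(At_1\tau)+O(Y^{2\delta-1}),$$
and likewise for the other two factors. The arcs have total measure $\ll Y^{(2d+1)\delta-kd}$, so the errors contribute $o(1)$ to \eqref{3.5}. The integral over $\tau$ tends to $|\Nm C|^{-1}\fJ(A/C,B/C;t)$, uniformly in $t$. It remains to study
$$\fS=\sum_{{\rm ord}\,\rho\le Y^\delta}s(Au_1\rho)s(Bu_2\rho)s(-Cu_3\rho).$$

Write $\rho=\rho_1+\rho_2$, where $\rho_1$ is killed by a power of $W$ and $\rho_2$ has order prime to $W$. The summand factors accordingly. The first factor does not depend on the $u_i$, which are units above $W$. It vanishes for all but finitely many $\rho_1$, since the Ramanujan sum $s(\rho_1)$ vanishes unless $\fq(\rho_1)$ is squarefree. Its sum $\fS_W$ over all $\rho_1$ is the density at $0$ of $Az_1+Bz_2-Cz_3$, for uniform units $z_i$ of $\prod_{\mathfrak p|W}\sO_{\mathfrak p}$.

This density is positive. Indeed, at each $\mathfrak p$ at least two of $A,B,C$ are units, so it suffices to solve $Az_1+Bz_2=Cz_3$ in units. This is possible if the third coefficient is a nonunit. If all three are units it is again possible, because the residue field then has at least three elements.

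For the second factor, averaging over $z_1$ gives
$$s(\rho_2)=\Prob\big(z_2\cdots z_{k-r}\in\fq\big)\ge0,\qquad\fq=\fq(\rho_2).$$
For large $Y$, the law of $u_1$ modulo any $q\le Y^\delta$ is at most twice that of $z_1\cdots z_r$. Summing over the factorizations of $\fq$ into $k-1$ ideals, we get
$$\E\,s(Au_1\rho_2)\le2\Prob(z_1\cdots z_{k-1}\in\fq)\le C_0(\Nm\fq)^{-3/4},$$
where $C_0$ depends only on $F$ and $k$. At most $\Nm\fq$ points have annihilator $\fq$. So the sum of the second factors over $\rho_2\ne0$ has mean at most
$$\epsilon(w)=C_0^3\sum_{\fq\ne\sO,\ (\fq,W)=1}(\Nm\fq)^{-5/4},$$
which tends to $0$ as $w\to\infty$. Since this series converges and only finitely many $\rho_1$ occur, the truncation at $Y^\delta$ has an effect $o(1)$. Thus $\E|\fS-\fS_W|\le\fS_W\,\epsilon(w)+o(1)$. As $\fJ$ is bounded independently of $w$, the proposition holds with $\Lambda=|\Nm C|/\fS_W$.
\end{proof}

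\section{Logarithms and continuous functions}

Proposition \ref{circle} controls $\mu_I$ only in mean, while the functions we have to integrate satisfy no known bound. The next lemma deals with this. Its proof uses the orthogonal decomposition of Efron and Stein \cite{ES}, in an approximate form of the kind found in \cite{DDFH}.

Let $X=X_1\times\cdots\times X_K$ be a product of finite sets, with the uniform measure. A function on $X$ has \emph{degree} $\le m$ if it is a sum of functions of at most $m$ coordinates each.

\begin{lem}\label{prune}
There are $\eta_0=\eta_0(K,m)>0$ and $\eta=\eta(K,m,D)>0$ with the following property. Let $\mu_1,\dotsc,\mu_D\ge0$ be functions on $X$. Suppose that for every $\alpha$ and every $I$ with $|I|\le2m$ one can write
$$(\mu_\alpha)_I=1+f+f',\qquad\sup|f|\le\eta_0,\quad\E|f'|\le\eta.$$
Then there are nonzero functions $0\le\mu'_\alpha\le\mu_\alpha$ such that
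$$\E\big(\mu'_\alpha|\Phi|^2\big)\le4\,\E\big(\mu'_{\alpha'}|\Phi|^2\big)$$
for all $\alpha,\alpha'$ and all $\Phi:X\to\C$ of degree $\le m$.
\end{lem}

\begin{proof}
Let $\sI$ be the set of $I$ with $|I|\le m$. Put $M=|\sI|$, $\kappa=1/(2M(2M+1))$ and $\eta_0=\kappa/2$. For $I\in\sI$ we define $Z_I\subset X_I=\prod_{i\in I}X_i$ by descending induction on $|I|$. A point $x_I$ belongs to $Z_I$ if
\begin{itemize}
\item[(a)] $\E\big(|(\mu_\alpha)_{I\cup J}-1|\ \big|\ x_I\big)>\kappa$ for some $\alpha$ and some $J\in\sI$; or
\item[(b)] $\Prob(x_J\in Z_J\mid x_I)>\kappa$ for some $J\in\sI$ with $J\supsetneq I$.
\end{itemize}
By Markov's inequality, each $Z_I$ has measure at most $\eta$ times a constant depending on $K,m,D$. Choose $\eta$ so that these measures are $<1$. Then $Z_\emptyset$ is empty.

Call $x_I$ \emph{good} if $x_{I'}\notin Z_{I'}$ for all $I'\subset I$. Let $X'$ be the set of $x$ with $x_J\notin Z_J$ for all $J\in\sI$, and put $\mu'_\alpha=1_{X'}\mu_\alpha$. We drop the index $\alpha$.

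Let $x_I$ be good and $J\in\sI$. Then
$$\Prob(x_J\in Z_J\mid x_I)=\Prob(x_J\in Z_J\mid x_{I\cap J})\le\kappa.$$
Since (a) fails, $\E(\mu1_{Z_J}\mid x_I)\le2\kappa$. Summing over $J$ gives $\E(\mu-\mu'\mid x_I)\le2M\kappa$. Hence
\begin{equation}\label{4.1}
\E\big(|\mu'_{I\cup J}-1|\ \big|\ x_I\big)\le(2M+1)\kappa=\frac1{2M}.
\end{equation}
Taking $I=J=\emptyset$ shows that $\mu'\ne0$.

On $X'$ we can write $\Phi=\sum_{I\in\sI}\phi_I$, where $\phi_I$ is a function of $x_I$ that is supported on the good points and is orthogonal to every function of a proper subset of $I$. To achieve this, work downwards in $|I|$. Restrict $\phi_I$ to the good points, subtract its orthogonal projection there onto the sums of functions of fewer coordinates, move that projection into the lower terms, and extend the remainder by zero. The decomposition does not depend on $\alpha$.

The $\phi_I$ are mutually orthogonal for the uniform measure. By Cauchy--Schwarz and \eqref{4.1},
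$$\big|\E\big((\mu'-1)\phi_I\overline{\phi_J}\big)\big|\le\frac1{2M}\|\phi_I\|\,\|\phi_J\|.$$
So $\E(\mu'|\Phi|^2)$ lies between $\frac12\sum\|\phi_I\|^2$ and $\frac32\sum\|\phi_I\|^2$.
\end{proof}

Let $\Sigma$ be the set of archimedean places of $F$, and $\Log x=(\log|x_v|)_v\in\R^\Sigma$ for $x\in F_\infty^\times$. It induces a linear map $\Log:V\otimes\R\to\R^\Sigma$, whose kernel we call $V^0$.

A \emph{polynomial} on a $\Q$-vector space will mean a finite sum of diagonals of multilinear forms with values in $\C$. These forms are arbitrary; in particular they may have infinite rank. A polynomial extends uniquely to the tensor product with $\R$.

\begin{prop}\label{indep}
Let $\sD\subset F_\infty$ be an open set on which $x$ and $1-x$ are invertible, and let $f_0,\dotsc,f_s:\sD\to\C$ be continuous. Let $P_0,\dotsc,P_s$ be polynomials on $V\times V$, with $P_0$ nonzero and depending only on the first variable. Suppose that
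\begin{equation}\label{4.2}
\sum_if_i(x)P_i\big(\ell(x),\ell(1-x)\big)=0\qquad(x\in F\cap\sD).
\end{equation}
Then there are ordinary polynomials $p_0,\dotsc,p_s$ on $\R^\Sigma\times\R^\Sigma$, with $p_0$ nonzero and depending only on the first variable, such that
\begin{equation}\label{4.3}
\sum_if_i(x)\,p_i\big(\Log x,\Log(1-x)\big)=0\qquad(x\in\sD).
\end{equation}
\end{prop}

\begin{proof}
The order of the choices below matters. Let $m\ge1$ bound the degrees of the $P_i$. Take $r=2m$ in Notations \ref{nota3}, and put $\eta_0=\eta_0(3k,m)$.

\emph{Archimedean choices.} Let $H$ be the span of the functions $f_i(x)p(\Log x,\Log(1-x))$ on $\sD$, with $\deg p\le m$. We may assume $H\ne0$. Choose points $x_1,\dotsc,x_N\in\sD$ and a basis $h_1,\dotsc,h_N$ of $H$ with $h_\nu(x_j)=\delta_{\nu j}$. Choose open sets $x_j\in\sD'_j\Subset\sD_j\subset\sD$ with
\begin{equation}\label{4.4}
|h_\nu-\delta_{\nu j}|\le\frac1{8N}\quad\text{on }\sD_j.
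\end{equation}
Let $\omega_j\ge0$ be a continuous function with compact support in $\sD'_j\times F_\infty^\times$, such that $\int\omega_j(1-\lambda',\lambda')\,d\lambda'=1$. The description of $\fJ$ as a density gives
$$\iint\fJ(\lambda,\lambda';t)\,\omega_j(\lambda,\lambda')\,d\lambda\,d\lambda'
=\E\int\omega_j\Big(\frac{t_3v_3-\lambda't_2v_2}{t_1v_1},\lambda'\Big)\frac{d\lambda'}{|\Nm(t_1v_1)|}.$$
Here $t_iv_i\in\fB^{(k)}$. Choose $\fB$ so small that the right side is within $\eta_0/2$ of $1$ for all $t$ and $j$, and that $\sD'_j\cdot\fB^{(k)}/\fB^{(k)}\subset\sD_j$.

Now pass to Riemann sums. For each $j$ we get finitely many small open cells $\fc=\fc_1\times\fc_2\subset\sD'_j\times F_\infty^\times$, with weights $\omega_\fc\ge0$, such that
\begin{equation}\label{4.5}
\Big|\sum_\fc\omega_\fc\,\fJ(\lambda_\fc,\lambda'_\fc;t)-1\Big|\le\eta_0
\end{equation}
for all $t$ and every choice of points $(\lambda_\fc,\lambda'_\fc)\in\fc$.

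\emph{Two groups of $S$-units.} Choose an even integer $n_1>0$ such that $G_1=\sO[1/n_1]^\times$ meets every $\fc_1$, and such that the top homogeneous part of $P_0$ is nonzero on $G_1\otimes\R$. By weak approximation there is $n_2>1$, prime to $n_1$, such that $G_2=\sO[1/n_2]^\times$ meets every $\fc_2$. By the unit theorem, $\Log:G_i\otimes\R\to\R^\Sigma$ is onto. Let $s_i$ be a linear section and $E_i$ the kernel, and put $E=E_1\times E_2$. Let ${\rm pr}$ be the projection of $(V\otimes\R)^2$ onto $V^0\times V^0$ along the image of $s_1\times s_2$.

Expanding the $P_i$ in the basis $h_\nu$, we find polynomials $\Theta_\nu$ of degree $\le m$ on $V^0\times V^0$ such that
\begin{equation}\label{4.6}
\sum_if_i(x)P_i\big((s_1\Log x,\ s_2\Log(1-x))+z\big)=\sum_\nu h_\nu(x)\Theta_\nu(z)
\end{equation}
for all $x\in\sD$ and $z\in V^0\times V^0$. By \eqref{4.2}, this vanishes when $x\in F\cap\sD$ and $z={\rm pr}(\ell(x),\ell(1-x))$.

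It suffices to show that \emph{all the $\Theta_\nu$ vanish on some translate of $E$}. Indeed, each point $z$ of that translate then gives a relation \eqref{4.3}, by \eqref{4.6}. Moreover $P_0$ does not vanish identically on any translate of $G_1\otimes\R=s_1(\R^\Sigma)\oplus E_1$. So we can choose $z$ with $p_0\ne0$.

\emph{The coefficients.} Choose a finite set $\mathcal G\subset E$ on which polynomials of degree $\le m$ interpolate uniquely. Let $\chi_g$, $g\in\mathcal G$, be the Lagrange polynomials. Put $G=G_1\times G_2$, and fix a norm on $G\otimes\R$.

We claim there is $R$ such that, for every $y\in E$ and every cell $\fc$, some $\gamma\in G\cap\fc$ satisfies $|{\rm pr}\,\ell(\gamma)-y|\le R$. First choose $\gamma'\in G$ with $\ell(\gamma')$ at bounded distance from $y$. Then $\Log\gamma'$ is bounded, so $\gamma'$ lies in a fixed compact subset of the closure $\overline G\subset(F_\infty^\times)^2$. Since $\fc$ is open and meets $G$, its translates by $G$ cover $\overline G$. Finitely many of them cover the compact subset, which proves the claim.

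Let $T$ be large. For each $j$, each $g\in\mathcal G$ and each cell $\fc$ attached to $j$, choose $\gamma=(\gamma_1,\gamma_2)\in G\cap\fc$ such that $y_\gamma={\rm pr}\,\ell(\gamma)$ is within $R$ of $Tg$. As $T\to\infty$ we have $\chi_{g'}(y_\gamma/T)\to\delta_{g'g}$. By \eqref{4.4} we can fix $T$ so that, for all $j$ and $g$,
\begin{equation}\label{4.7}
\sum_{\nu,g'}\ \sup_{x,\gamma}\big|h_\nu(x)\chi_{g'}(y_\gamma/T)-\delta_{\nu j}\delta_{g'g}\big|\le\frac14 .
\end{equation}
The supremum is over $x\in\sD_j$ and over the $\gamma$ chosen for $(j,g)$.

By Dirichlet's approximation theorem, there are arbitrarily high powers $N_1$ of $n_1$ and $N_2$ of $n_2$ with $N_1/N_2$ arbitrarily close to $1$. Let $C$ be an integer prime to $n_1n_2$ and within $n_1n_2$ of $N_1$. For each of the finitely many $\gamma$ put
$$A_\gamma=\gamma_1N_1,\qquad B_\gamma=\gamma_2N_2.$$
For suitable $N_1,N_2$, every triple $(A_\gamma,B_\gamma,C)$ satisfies the hypotheses of Proposition \ref{circle}, and $(A_\gamma/C,B_\gamma/C)$ lies in the same cell as $\gamma$.

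\emph{The measures.} Let $\mu^\gamma$ be the function on $X$ which Proposition \ref{circle} attaches to $(A_\gamma,B_\gamma,C)$. For $\alpha=(j,g)$ put $\mu_\alpha=\sum_\fc\omega_\fc\,\mu^\gamma$. Take $w$, and then $Y$, large. By that proposition and \eqref{4.5}, the $D=N|\mathcal G|$ functions $\mu_\alpha$ satisfy the hypothesis of Lemma \ref{prune}. (A set of at most $2m$ coordinates is contained in a set $I$ as in the proposition, and further averaging preserves both bounds.) Let $\|\cdot\|_\alpha$ be the $L^2$ seminorm defined by $\mu'_\alpha$.

For $\xi\in X$ put
$$z(\xi)={\rm pr}\Big(\ell\Big(\frac{N_1a}{Cc}\Big),\ \ell\Big(\frac{N_2b}{Cc}\Big)\Big),\qquad\Phi_{\nu,g}(\xi)=\Theta_\nu\big(z(\xi)+Tg\big).$$
Since $z$ is a sum of functions of one coordinate, $\Phi_{\nu,g}$ has degree $\le m$.

Suppose $\mu_{j,g}(\xi)\ne0$. Then $A_\gamma a+B_\gamma b=Cc$ for some $\gamma$ chosen for $(j,g)$. The point $x=A_\gamma a/(Cc)$ lies in $F\cap\sD_j$, and ${\rm pr}(\ell(x),\ell(1-x))=z(\xi)+y_\gamma$. By interpolation,
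$$0=\sum_\nu h_\nu(x)\Theta_\nu\big(z(\xi)+y_\gamma\big)=\sum_{\nu,g'}h_\nu(x)\,\chi_{g'}(y_\gamma/T)\,\Phi_{\nu,g'}(\xi).$$
With \eqref{4.7} and Lemma \ref{prune}, this gives for every $\alpha$
$$\|\Phi_\alpha\|_\alpha\le\frac14\max_{\alpha'}\|\Phi_{\alpha'}\|_\alpha\le\frac12\max_{\alpha'}\|\Phi_{\alpha'}\|_{\alpha'}.$$
Hence $\|\Phi_\alpha\|_\alpha=0$ for all $\alpha$, and so $\|\Phi_\alpha\|_{\alpha'}=0$ for all $\alpha,\alpha'$. Take $\xi$ in the support of one of the $\mu'_{\alpha'}$. All the $\Theta_\nu$ vanish on $z(\xi)+T\mathcal G$, and therefore on $z(\xi)+E$.
\end{proof}

\section{The main theorem}

For $m\ge2$ let
$$\sL_m(z)={\rm Re}_m\sum_{j=0}^{m-1}\frac{2^j{\sf b}_j}{j!}\log^j|z|\,\Li_{m-j}(z)$$
be the single-valued polylogarithm of \cite{Z}. Here the ${\sf b}_j$ are the Bernoulli numbers, and ${\rm Re}_m$ is the real part for $m$ odd and the imaginary part for $m$ even. Zagier's system of Bloch groups is defined inductively by
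$$R_m=\Big\{\sum c_i[x_i]\in\ker\delta_m:\ \sum c_i\sL_m(\sigma x_i)=0\text{ for all }\sigma:F\to\C\Big\}.$$

We need two known results. By Beilinson--Deligne \cite{BD} and de Jeu \cite{dJ}, there is a linear map $\ker\delta_m\to K_{2m-1}(F)\otimes\Q$ whose composite with the Borel regulator is a nonzero multiple of $(\sL_m\circ\sigma)_\sigma$. By Borel \cite{Bor}, the regulator is injective on $K_{2m-1}(F)\otimes\R$.

\begin{lem}\label{functional}
For every $\Q$-linear map $\lambda:B_m\to\C$ there are polynomials $P_{j,\sigma}$ on $V$ and $P$ on $V\times V$ such that, for all $x\in F^\circ$,
$$\lambda(\{x\}_m)=\sum_{j=2}^m\sum_\sigma\sL_j(\sigma x)P_{j,\sigma}(\ell(x))+P\big(\ell(x),\ell(1-x)\big).$$
\end{lem}

\begin{proof}
By the results just quoted, $(\sL_m\circ\sigma)_\sigma$ is injective on $\C\otimes(\ker\delta_m/R_m)$. So it and $\delta_m$ are jointly injective on $\C\otimes B_m$. By induction on $m$, the $\C$-linear maps on $\C\otimes B_m$ sending $\{x\}_m$ to
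$$\sL_j(\sigma x)\,\ell(x)^{\otimes(m-j)}\quad(2\le j\le m)$$
and to $\big(\ell(1-x)\wedge\ell(x)\big)\otimes\ell(x)^{\otimes(m-2)}$ are jointly injective. Extend $\lambda$ to the direct sum of their targets.
\end{proof}

\begin{thm}\label{main}
For a number field and Zagier's groups, the map $\Pi_m:F\otimes R_m\to\Sym^mU$ is surjective for every $m\ge2$. Consequently $\sC(n)$ is exact for every $n\ge3$.
\end{thm}

\begin{proof}
Since $\Omega^1_F=0$ we have $\beta_2=U$, so the second assertion follows from the first by Proposition \ref{koszul}.

Suppose $\Pi_m$ is not onto, and extend scalars along an embedding $\sigma_0:F\to\C$. We get a nonzero symmetric multilinear form $\varphi:V^m\to\C$ such that
$$[x]\mapsto\frac{\sigma_0x}{1-\sigma_0x}\,\varphi\big(\ell(x),\dotsc,\ell(x)\big)+\varphi\big(\ell(1-x),\ell(x),\dotsc,\ell(x)\big)$$
vanishes on $R_m$. Lemma \ref{functional} turns this into a relation \eqref{4.2}, in which $f_0=\sigma_0x/(1-\sigma_0x)$ and $P_0$ is the diagonal of $\varphi$. Let $\sD$ be the set of $x\in F_\infty$ with $|\sigma x-\frac12|<\frac14$ for all $\sigma$. Proposition \ref{indep} gives an identity on $\sD$
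\begin{equation}\label{5.1}
\frac{\sigma_0x}{1-\sigma_0x}\,p_0(\Log x)=\sum_{j,\sigma}\sL_j(\sigma x)\,p_{j,\sigma}+p,
\end{equation}
where $p_0\ne0$, and $p_{j,\sigma}$ and $p$ are polynomials in $\Log x$ and $\Log(1-x)$.

Put $z_\sigma=\sigma x$. The right side of \eqref{5.1} is a polynomial in the $\log z_\sigma$ and the $\Li_j(z_\sigma)$, $1\le j\le m$. The factor $p_0(\Log x)$ is a nonzero polynomial in the $\log z_\sigma$. The $z_\sigma$ identify $F_\infty$ with a real form of $\C^d$, so the identity persists for independent complex variables $z_\sigma$ near $\frac12$. Give general values to all of them except $z=z_{\sigma_0}$. We obtain
$$\frac z{1-z}\,q(\log z)=Q\big(\log z,\Li_1(z),\dotsc,\Li_m(z)\big),$$
with polynomials $Q$ and $q\ne0$.

Continue this identity $N$ times around $0$ inside the unit disc, where $N$ is chosen with $q(2\pi iN)\ne0$. Then let $z$ tend to $1$ along the real axis. The left side grows like $(1-z)^{-1}$. The right side grows at most like a power of $|\log(1-z)|$. This is a contradiction.
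\end{proof}

This proves Theorem \ref{thmA}. We turn to the congruences.

\begin{proof}[Proof of Corollary \ref{corC}]
Take $F=\Q$. By Theorem \ref{main} there is $\sum c_i[x_i]\in R_m$ whose image under $\Pi_m$ is $\ell(a_1)\cdots\ell(a_m)$. We show that
\begin{equation}\label{5.2}
q_p(a_1)\cdots q_p(a_m)\equiv-m!\sum_ic_i\frac{\li_m(x_i)}{1-x_i}\pmod p
\end{equation}
whenever $p>m+2$, the $c_i$ are $p$-integral, and the $a_j$, $x_i$, $1-x_i$ are $p$-adic units.

In this proof $\log$ and $\Li_j$ are Coleman's $p$-adic functions \cite{Co}. Put
$$L_j(x)=\sum_{h=0}^{j-1}\frac{(-\log x)^h}{h!}\Li_{j-h}(x),\qquad M_j(x)=L_j(x)+\frac1jL_{j-1}(x)\log x.$$
Besser and de Jeu \cite[\S1]{BJ} show that, on elements of $\ker\delta_j$ supported at points where $x$ and $1-x$ are units, $M_j$ is a multiple of the syntomic regulator of the associated class in $K_{2j-1}$. In particular $M_j$ kills the elements of $R_j$ with such support.

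For $2\le j\le m$, the tensor $\sum c_i[x_i]\otimes\ell(x_i)^{\otimes(m-j)}$ lies in $R_j\otimes V^{\otimes(m-j)}$. Hence $\sum c_iM_j(x_i)\log^{m-j}x_i=0$. Using this for $j=m,\dotsc,2$ gives
\begin{equation}\label{5.3}
\sum c_iL_m(x_i)=\frac{(-1)^m}{m!}\sum c_i\log(1-x_i)\log^{m-1}x_i.
\end{equation}

Let $\zeta_i$ be the Teichm\"uller representative of $x_i$, so that $\zeta_i=x_i\exp(-\log x_i)$. The functions $\Li_j$ with $j\le0$ lie in $\Z[x,1/(1-x)]$. Taylor's formula for the operator $x\,d/dx$ therefore gives
$$\Li_m(\zeta_i)\equiv L_m(x_i)+\frac{(-\log x_i)^m}{m!}\,\frac{x_i}{1-x_i}\pmod{p^{m+1}}.$$
By \eqref{5.3} and the definition of $\Pi_m$,
$$\sum c_i\Li_m(\zeta_i)\equiv\frac{(-1)^m}{m!}\log a_1\cdots\log a_m\pmod{p^{m+1}}.$$
Finally $\log a_j\equiv-p\,q_p(a_j)$ modulo $p^2$, and by \cite[\S2]{Be}
$$\Li_m(\zeta_i)\equiv-p^m\frac{\li_m(x_i)}{1-x_i}\pmod{p^{m+1}}.$$
This proves \eqref{5.2}.
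\end{proof}

\begin{rmk}
One has $[2]\in R_2$ and $[2]+\frac76[-1]\in R_3$. Their images are $-2\ell(2)^2$ and $-2\ell(2)^3$, and \eqref{5.2} gives back the two congruences \eqref{1.1}.
\end{rmk}

\begin{chal}
The inversion and distribution relations are killed by $\Pi_m$. So, by Proposition \ref{koszul}, the conjecture for Goncharov's groups requires further functional equations in every weight, even when $F=\Q$. Those of \cite{Ga} stop at weight $7$. In place of explicit identities we have used the abundance of solutions of \eqref{1.4}, for which we know no analogue over $\Q(t)$. Are the relations provided by Theorem \ref{main} specializations of functional equations? And is there an explicit family of them, one for each $m$, which continues \eqref{1.1}?
\end{chal}

\begin{thebibliography}{99}
\bibitem{AS} Agoh, T., Skula, L.: The fourth power of the Fermat quotient, J. Number Theory 128 (2008).
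\bibitem{BS} Balog, A., S\'ark\"ozy, A.: On sums of integers having small prime factors I, Studia Sci. Math. Hungar. 19 (1984).
\bibitem{BD} Beilinson, A., Deligne, P.: Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs, Proc. Sympos. Pure Math. 55, Part 2 (1994), 97--121.
\bibitem{Be} Besser, A.: Finite and $p$-adic polylogarithms, Compositio Math. 130 (2002), 215--223.
\bibitem{BJ} Besser, A., de Jeu, R.: The syntomic regulator for the $K$-theory of fields, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 867--924.
\bibitem{BE} Bloch, S., Esnault, H.: An additive version of higher Chow groups, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 463--477.
\bibitem{Bol} Bolbachan, V.: On Goncharov's conjecture in next to Milnor degree, preprint.
\bibitem{Bor} Borel, A.: Stable real cohomology of arithmetic groups, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 235--272.
\bibitem{C1} Cathelineau, J.-L.: Sur l'homologie de $SL_2$ \`a coefficients dans l'action adjointe, Math. Scand. 63 (1988), 51--86.
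\bibitem{C2} Cathelineau, J.-L.: Remarques sur les diff\'erentielles des polylogarithmes uniformes, Ann. Inst. Fourier 46 (1996), 1327--1347.
\bibitem{Co} Coleman, R.: Dilogarithms, regulators and $p$-adic $L$-functions, Invent. Math. 69 (1982), 171--208.
\bibitem{dJ} de Jeu, R.: Zagier's conjecture and wedge complexes in algebraic $K$-theory, Compositio Math. 96 (1995), 197--247.
\bibitem{DDFH} Dikstein, Y., Dinur, I., Filmus, Y., Harsha, P.: Boolean function analysis on high-dimensional expanders, APPROX/RANDOM 2018.
\bibitem{DS} Dilcher, K., Skula, L.: The cube of the Fermat quotient, Integers 6 (2006), A24.
\bibitem{ES} Efron, B., Stein, C.: The jackknife estimate of variance, Ann. Statist. 9 (1981), 586--596.
\bibitem{EG} Elbaz-Vincent, P., Gangl, H.: On poly(ana)logs I, with an appendix by M. Kontsevich, Compositio Math. 130 (2002).
\bibitem{EST} Erd\H{o}s, P., Stewart, C., Tijdeman, R.: Some diophantine equations with many solutions, Compositio Math. 66 (1988), 37--56.
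\bibitem{Ga} Gangl, H.: Functional equations for higher logarithms, Selecta Math. 9 (2003), 361--377.
\bibitem{G1} Goncharov, A.: Geometry of configurations, polylogarithms, and motivic cohomology, Adv. Math. 114 (1995), 197--318.
\bibitem{G2} Goncharov, A.: Euclidean scissor congruence groups and mixed Tate motives over dual numbers, Math. Res. Lett. 11 (2004), 771--784.
\bibitem{Gr} Granville, A.: The square of the Fermat quotient, Integers 4 (2004), A22.
\bibitem{H} Harper, A.: Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers, Compositio Math. 152 (2016), 1121--1158.
\bibitem{IK} Iwaniec, H., Kowalski, E.: Analytic number theory, AMS Colloquium Publications 53 (2004).
\bibitem{KRS} Kupers, A., Rudenko, D., Sierra, I.: Mixed Tate motives over number fields, arXiv:2608.26392.
\bibitem{LS} Lagarias, J., Soundararajan, K.: Counting smooth solutions to the equation $A+B=C$, Proc. London Math. Soc. 104 (2012), 770--798.
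\bibitem{U} \"Unver, S.: Additive polylogarithms and their functional equations, Math. Ann. 348 (2010), 833--858.
\bibitem{Z} Zagier, D.: Polylogarithms, Dedekind zeta functions, and the algebraic $K$-theory of fields, in: Arithmetic algebraic geometry, Progr. Math. 89 (1991), 391--430.
\end{thebibliography}

\end{document}
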